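\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont}

\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Semigroups for Operators of Measurable Order]{Sharp H\"older Estimates on Semigroups Generated by Non-Local Operators of Measurable Variable Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Markov semigroups with jump kernel $n(x,z)|z|^{-d-\alpha(x)}$, where $\alpha_0\le\alpha(x)\le\alpha_2$ and the drift does not dominate the jumps. With no continuity assumption on $\alpha$ or $n$, we prove that $P_tf$ is $\beta$-H\"older continuous for some $\beta>0$, with norm at most of order $\big(t^{-1}\sqrt{\log(1/t)}\big)^{\beta/\alpha_0}\|f\|_\infty$ as $t\to0$. For uniformly continuous coefficients every $\beta<\alpha_0$ is allowed, and for log-H\"older continuous $\alpha$ the logarithm disappears. Examples show that the rate and the range $\beta<\alpha_0$ are optimal. The main step is a sharp bound on the time derivative of the semigroup, obtained by following a martingale through the record jumps of the path.
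\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{s1}

For non-local operators of a fixed order, solutions of the parabolic equation are H\"older continuous even when the coefficients are only measurable, see \cite{SS} and the references there. For operators of variable order the same is true of harmonic functions \cite{Si}. However, all the H\"older estimates on the semigroups that we know of require a quantitative modulus of continuity for the order $\alpha(x)$. The obstacle is that the time scale attached to a length $r$ at a point $x$ is $r^{\alpha(x)}$, and these time scales are comparable over balls of radius $r$ only if $\alpha$ is log-H\"older continuous.

We remove this restriction for the operator
\begin{equation}\label{L}
Lf(x)=\langle b(x),\nabla f(x)\rangle+\int\big(f(x+z)-f(x)-\langle\nabla f(x),z\rangle\I_{\{|z|\le1\}}\big)\,\nu(x,z)\,dz,
\end{equation}
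where $\nu(x,z)=n(x,z)|z|^{-d-\alpha(x)}$ and $b$, $n$, $\alpha$ are Borel functions. For $b=0$ this is the operator studied by Luo and Wang \cite{LW}, whose work is our starting point. The drift at scale $r\in(0,1]$, measured in the units of that scale, is
$$b_r(x):=r^{\alpha(x)-1}\Big(b(x)-\int_{\{r<|z|\le1\}}z\,\nu(x,z)\,dz\Big).$$

\paragraph{\textbf{Assumption (A)}}
\begin{itemize}
\item[(A1)] $((X_t)_{t\ge0},(\Pp^x)_{x\in\R^d})$ is a conservative strong Markov process with c\`adl\`ag paths, and each $\Pp^x$ solves the martingale problem for $(L,C_b^2(\R^d))$ starting from $x$.
\item[(A2)] $0<\alpha_0\le\alpha(x)\le\alpha_2<2$ and $0<c_1\le n(x,z)\le c_2$ for all $x,z\in\R^d$.
\item[(A3)] $|b_r(x)|\le c_3$ for all $x\in\R^d$ and $r\in(0,1]$.
\end{itemize}
To reach all H\"older exponents below $\alpha_0$ we add uniform continuity in $x$, with an arbitrary modulus:
\begin{equation}\tag{U}\label{U}
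\lim_{r\to0}\sup_{|x-y|\le r}\Big[|\alpha(x)-\alpha(y)|+\sup_{|z|\le1}|n(x,z)-n(y,z)|+|b_r(x)-b_r(y)|\Big]=0.
\end{equation}

\begin{remark}\label{rem}
(1) Uniqueness for the martingale problem is not assumed. Suppose that (A2) holds, $b$ is bounded, and $b$, $\alpha$, $n(\cdot,z)$ are continuous. Then a process as in (A1) exists by the Markovian selection theorem of \cite{K1}. For discontinuous coefficients its existence is a hypothesis.

(2) If $b=0$ and $n(x,z)=n(x,-z)$, then $b_r=0$. If $\alpha_0>1$ and $b$ is bounded, the formula
$$b_r(x)=r^{\alpha(x)-1}b(x)-\int_{\{1<|z|\le1/r\}}z\,\frac{n(x,rz)}{|z|^{d+\alpha(x)}}\,dz$$
shows that (A3) holds, and that the last term in \eqref{U} tends to zero when the first two do. The same is true for the uncompensated operator $\int(f(x+z)-f(x))\nu(x,z)\,dz$ when $\alpha_2<1$.
\end{remark}

Let $P_tf(x)=\Ee^xf(X_t)$. For $\beta\in(0,2)$ put
$$[u]_\beta:=\sup_{x\in\R^d,\,z\ne0}\frac{|u(x+z)+u(x-z)-2u(x)|}{|z|^\beta}.$$
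On bounded continuous functions, $[u]_\beta$ is equivalent to the $\beta$-H\"older seminorm of $u$ if $\beta<1$, and to the $(\beta-1)$-H\"older seminorm of $\nabla u$ if $\beta>1$. The oscillation of the order enters through
$$\rho(r):=\sup_{|x-y|\le r}|\alpha(x)-\alpha(y)|,\qquad \Lambda(t):=1+\rho(\sqrt t)\log\frac1t,\quad t\in(0,1].$$
We always have $\Lambda(t)\le1+2\log(1/t)$, and $\Lambda$ is bounded exactly when $\rho(r)=O(1/\log(1/r))$ as $r\to0$.

\begin{theorem}\label{main}
Under Assumption {\bf(A)} there are constants $C>0$ and $\beta_0\in(0,\alpha_0\wedge1)$, depending only on $d,\alpha_0,\alpha_2,c_1,c_2,c_3$, such that the following holds for all $f\in B_b(\R^d)$ and $t\in(0,1]$.
\begin{itemize}
\item[(1)] For all $h>0$,
$$\|P_{t+h}f-P_tf\|_\infty\le Ch\,\frac{\sqrt{\Lambda(t)}}{t}\,\|f\|_\infty.$$
\item[(2)] The function $P_tf$ is continuous, and for all $\beta\in(0,\beta_0]$,
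\begin{equation}\label{holder}
[P_tf]_\beta\le C\bigg(\frac{\sqrt{\Lambda(t)}}{t}\bigg)^{\beta/\alpha_0}\|f\|_\infty.
\end{equation}
\item[(3)] If \eqref{U} holds, then \eqref{holder} is true for every $\beta\in(0,\alpha_0)$, with $C$ depending also on $\beta$ and on the rate of convergence in \eqref{U}. If moreover $\alpha_0>1$, then
$$\|\nabla P_tf\|_\infty\le C\big(\sqrt{\Lambda(t)}/t\big)^{1/\alpha_0}\|f\|_\infty.$$
\end{itemize}
\end{theorem}

By the semigroup property, the bounds for $t=1$ also hold for $t>1$.

The closest earlier result is \cite[Theorem 1.2]{LW}. It gives $[P_tf]_\beta\le Ct^{-\beta/\alpha_0}\|f\|_\infty$ for $\beta<\alpha_0\wedge1$. It assumes that the martingale problem is well posed, that $\rho(r)=o(1/\log(1/r))$, that $n$ is uniformly continuous in both variables, and a condition (H4) on the increments of the drift. The two principal cases of (H4) are that $n$ is symmetric in $z$ and that $\alpha_0>1$. In both cases Theorem \ref{main} contains that result. It extends it to all $\beta<\alpha_0$, to an arbitrary modulus of continuity, and, for small $\beta$, to measurable coefficients. When $\alpha_0>1$, the Lipschitz estimate in \cite[Example 1.6]{LW} needs stronger continuity and loses logarithmic factors in $t$. We obtain $\|\nabla P_tf\|_\infty\le Ct^{-1/\alpha_0}\|f\|_\infty$ under the hypotheses of \cite[Theorem 1.2]{LW} alone.

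When $\alpha_0\le1$, condition (H4) also admits some drifts that violate (A3), and we do not recover that part of \cite{LW}. Theorem \ref{sharp}(3) below shows that for such drifts the estimate for measurable order is false.

Liang and Wang \cite{LiW} extended the coupling method of \cite{LW} to other L\'evy type operators. For H\"older continuous coefficients, the parametrix method gives heat kernels \cite{CCW,KKS} and regularity estimates on the semigroup \cite{CCW,K2}. For constant order, analyticity of the semigroup with H\"older continuous kernels is proved in \cite{CZ}, and higher regularity for rough kernels is studied in \cite{CS,Se}. H\"older continuity of harmonic functions and resolvents goes back to \cite{BL,BK,Si}. As observed in \cite{LW}, it does not by itself imply any regularity of the semigroup.

Here are two applications, to the model cases treated in \cite{LW}.

\begin{example}
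Let $L=-(-\Delta)^{\alpha(x)/2}$ be the stable-like operator of Bass \cite{B}, with $0<\inf\alpha\le\sup\alpha<2$. Here $b=0$ and $n$ is a smooth positive function of $\alpha(x)$. For any Borel function $\alpha$ with these bounds, every strong Markov solution of the martingale problem is therefore strong Feller and satisfies \eqref{holder} for small $\beta$. If $\alpha$ is uniformly continuous, then \eqref{holder} holds for all $\beta<\inf\alpha$.
\end{example}

\begin{example}
Consider $dX_t=A(X_{t-})\,dZ_t$, where $Z$ is an isotropic $\alpha$-stable process, $A$ is uniformly continuous, and $A$ and $A^{-1}$ are bounded. Then $b=0$ and $n(x,z)=c\,|\det A(x)|^{-1}(|z|/|A(x)^{-1}z|)^{d+\alpha}$. Hence $[P_tf]_\beta\le Ct^{-\beta/\alpha}\|f\|_\infty$ for all $\beta<\alpha$ and $t\le1$. If $\alpha>1$, then also $\|\nabla P_tf\|_\infty\le Ct^{-1/\alpha}\|f\|_\infty$.
\end{example}

The next theorem shows that the factor $\sqrt{\Lambda(t)}$, the restriction $\beta<\alpha_0$ and a bound on the size of the drift are all needed. Its operators have continuous coefficients, and it applies to any associated process as in (A1).

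\begin{theorem}\label{sharp}
\begin{itemize}
\item[(1)] Let $d\ge2$ and $0<\alpha_0<\alpha_2<2$. Let $\Theta:(0,1]\to(0,\infty)$ be non-decreasing and concave, and suppose that $\Theta(r)\log(1/r)$ increases to $\infty$ as $r\downarrow0$. There is an operator satisfying {\bf(A)}, with $b=0$, $\rho\le\Theta$ and $n$ a smooth function of $\alpha(x)$, that has the following property. For some $t_k\to0$, $\|f_k\|_\infty\le1$ and $c>0$,
$$[P_{t_k}f_k]_\beta\ge c\,m_k^{\beta/\alpha_0}\quad(0<\beta<2),\qquad\sup_{h>0}\frac{\|P_{t_k+h}f_k-P_{t_k}f_k\|_\infty}{h}\ge c\,m_k,$$
where $m_k=t_k^{-1}\big(\Theta(\sqrt{t_k})\log(1/t_k)\big)^{1/2}$.
\item[(2)] Let $d\ge1$ and $\alpha\equiv\alpha_0\in(0,2)$. There is a sequence of operators with $b=0$ and symmetric $n$, satisfying {\bf(A)} and \eqref{U} uniformly, for which \eqref{holder} with $\beta=\alpha_0$ does not hold with a common constant.
\item[(3)] Let $d\ge2$ and $0<\alpha_0<\alpha_2<1$. Consider the operators with $b\equiv e_1$, $n\equiv1$ and Lipschitz continuous $\alpha:\R^d\to[\alpha_0,\alpha_2]$. There are $t>0$ and $f\in B_b(\R^d)$ such that the corresponding functions $P_tf$ are not equicontinuous.
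\end{itemize}
\end{theorem}

In (1) one may take $\Theta\equiv1$, and \eqref{U} holds whenever $\Theta(0+)=0$. So log-H\"older continuity of $\alpha$ is the threshold for the rate $t^{-\beta/\alpha_0}$, although it is not needed for H\"older continuity itself.

To prove Theorem \ref{main} we treat $LP_tf=\partial_tP_tf$ as an elliptic equation. Such an equation can be multiplied by $r^{\alpha(x)}$, so the lack of a common time scale does no harm. Our elliptic estimates adapt the exit distribution argument of \cite{BL,BK} and the perturbation method of \cite{CS}. Passing from resolvents to semigroups through regularity in time is also a known principle, see \cite{KKM} for analytic semigroups. The new step is Theorem \ref{main}(1). The quadratic variation of the martingale $P_{t-s}f(X_s)$ controls the local oscillations of $P_{t-s}f$ at all scales, in a square summable way. We join the two ends of a time interval by a chain of record jumps. This chain visits about $\Lambda(t)$ scales, and the Cauchy--Schwarz inequality gives the factor $\sqrt{\Lambda(t)}$.

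Section \ref{s2} contains the elliptic estimates. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{s3}.

\section{Exit Times and Resolvents}\label{s2}

We work under Assumption {\bf(A)}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,\alpha_0,\alpha_2,c_1,c_2,c_3$. We write $\|\cdot\|$ for the supremum norm and for the operator norm on $B_b(\R^d)$.

By \cite[Theorem II.2.42]{JS}, $X$ is a semimartingale with the characteristics read off from \eqref{L}. In particular, It\^o's formula applies, the jump measure of $X$ has compensator $\nu(X_s,z)\,dz\,ds$, and $X$ has no fixed time of discontinuity. For $r\in(0,1]$,
\begin{equation}\label{scaled}
\begin{split}
r^{\alpha(x)}Lg(x)={}&\langle b_r(x),r\nabla g(x)\rangle\\
&+\int\big(g(x+rz)-g(x)-\langle r\nabla g(x),z\rangle\I_{\{|z|\le1\}}\big)\frac{n(x,rz)}{|z|^{d+\alpha(x)}}\,dz.
\end{split}
\end{equation}
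The norm $\|g\|_{(r)}:=\|g\|+r^2\|\nabla^2g\|$ controls $r\|\nabla g\|$, so
\begin{equation}\label{basic}
r^{\alpha(x)}|Lg(x)|\le C\|g\|_{(r)},\qquad r\in(0,1].
\end{equation}
Note also that $\int_{\{|z|>r\}}\nu(x,z)\,dz$ is comparable to $r^{-\alpha(x)}$ for all $r>0$.

\begin{lemma}\label{exit}
Let $r\in(0,1]$ and let $\tau$ be the exit time from the open ball $B(x,r)$.
\begin{itemize}
\item[(1)] For every finite stopping time $\sigma$, \ $\Pp^x(\tau\le\sigma)\le C\,\Ee^x\int_0^{\sigma\wedge\tau}r^{-\alpha(X_s)}\,ds$.
\item[(2)] If $|y-x|\le r/2$, then $\Ee^y\tau\le Cr^{\alpha_0}$ and $\Pp^y(|X_\tau-x|>Mr)\le CM^{-\alpha_0}$ for $M\ge1$. Moreover, the law of $X_\tau$ under $\Pp^y$ dominates $c$ times the uniform distribution on $B(x,2r)\setminus B(x,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), apply Dynkin's formula and \eqref{basic} to $\chi((\cdot-x)/r)$, where $\chi\ge0$ is smooth, $\chi(0)=0$, and $\chi=1$ outside the unit ball.

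For (2), let $a=\Ee^y\int_0^\tau r^{-\alpha(X_s)}ds$. There is at most one jump larger than $2r$ in $[0,\tau]$, so $a\le C$, and hence $\Ee^y\tau\le Cr^{\alpha_0}$. Part (1) for the ball $B(y,r/2)$ gives $a\ge c$. For a Borel set $E$ disjoint from $\overline{B(x,r)}$,
$$\Pp^y(X_\tau\in E)=\Ee^y\int_0^\tau\int_E\nu(X_s,z-X_s)\,dz\,ds.$$
This is at most $CaM^{-\alpha_0}$ if $E=\{|z-x|>Mr\}$ with $M\ge2$. It is at least $car^{-d}|E|$ if $E\subset B(x,2r)$.
\end{proof}

For $h>0$ define
$$Q_h:=\frac1h\int_0^\infty e^{-s/h}P_s\,ds,\qquad A_h:=\frac{Q_h-I}{h}.$$
These operators commute with each other and with the semigroup. By the resolvent equation,
\begin{equation}\label{res}
\partial_hQ_h=h^{-1}(Q_h^2-Q_h),\qquad\partial_hA_h=A_h^2
\end{equation}
in operator norm. Let $f\in B_b(\R^d)$, $u=Q_hf$ and $g=A_hf$. The strong Markov property gives
\begin{equation}\label{dynkin}
\Ee^xu(X_\sigma)-u(x)=\Ee^x\int_0^\sigma g(X_s)\,ds
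\end{equation}
for every integrable stopping time $\sigma$.

\begin{proposition}\label{ell1}
There is $\beta_0\in(0,\alpha_0\wedge1)$ such that, for $u$ and $g$ as above, $\beta\in(0,\beta_0]$ and $R\in(0,1]$,
$$\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\beta}\le C\big(R^{-\beta}\|u\|+R^{\alpha_0-\beta}\|g\|\big).$$
\end{proposition}

\begin{proof}
For $\lambda>0$ let $S=\sup_{x,y}|u(x)-u(y)|/(|x-y|^\beta+\lambda)$, which is finite. Suppose that $0<|x-y|=r\le R/2$, and let $\tau$ be the exit time from $B(x,2r)$. By Lemma \ref{exit}, the laws of $X_\tau$ under $\Pp^x$ and $\Pp^y$ have a common part of a fixed mass $p\in(0,1/2]$. Let $\xi$ and $\xi'$ be independent and distributed according to the normalized remainders. Then $Z=1\vee(|\xi-\xi'|/r)$ satisfies $\Pp(Z>M)\le CM^{-\alpha_0}$. We can therefore fix $\beta_0$ so that $(1-p)\Ee Z^{\beta_0}\le1-p/2$. By \eqref{dynkin},
\begin{align*}
|u(x)-u(y)|&\le(1-p)\Ee|u(\xi)-u(\xi')|+Cr^{\alpha_0}\|g\|\\
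&\le(1-p/2)S(r^\beta+\lambda)+Cr^{\alpha_0}\|g\|.
\end{align*}
For $|x-y|>R/2$ we use the bound $2\|u\|$. It follows that $S\le C(R^{-\beta}\|u\|+R^{\alpha_0-\beta}\|g\|)$, and we let $\lambda\to0$.
\end{proof}

To improve the exponent, we compare $X$ with a L\'evy process after a time change. Given $r\in(0,1]$, put $H_t=\int_0^tr^{-\alpha(X_s)}ds$, and let $\sigma_r$ be the time at which $H$ reaches $1$. Thus $\sigma_r\le r^{\alpha_0}$. Given also $x_0\in\R^d$, let $\bar L$ be the right hand side of \eqref{scaled} with $b_r$, $n$ and $\alpha$ frozen at $x_0$, and let $(\bar P_t)$ be its convolution semigroup.

The kernel of $\bar P_1$ has as a convolution factor the isotropic stable law with L\'evy density $c_1r^{\alpha(x_0)}|z|^{-d-\alpha(x_0)}$. By subordination to Brownian motion, the Hessian of the density of this law has $L^1$ norm at most $Cr^{-2}\int_0^\infty\exp(-cs^{\alpha(x_0)/2})\,ds$. Hence
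\begin{equation}\label{smooth}
\|\nabla^2\bar P_1F\|\le Cr^{-2}\|F\|.
\end{equation}

\begin{lemma}\label{freeze}
Under \eqref{U} there is a function $\kappa$ with $\kappa(0+)=0$ such that
$$|\Ee^xF(X_{\sigma_r})-\bar P_1F(x)|\le\kappa(r)\|F\|_{(r)}$$
for all $F\in C_b^\infty(\R^d)$ and all $x,x_0$ with $|x-x_0|\le r$.
\end{lemma}

\begin{proof}
Put $G_a=\bar P_{1-a}F$, so that $\|G_a\|_{(r)}\le\|F\|_{(r)}$. By It\^o's formula, the difference to be estimated is
$$\Ee^x\int_0^{\sigma_r}\big(r^{\alpha(X_s)}L-\bar L\big)G_{H_s}(X_s)\,dH_s.$$
The integrand is bounded by $C\|F\|_{(r)}$. Let $1\le M\le1/r$. By Lemma \ref{exit}(1), $X$ leaves $B(x,Mr)$ before $\sigma_r$ with probability at most $CM^{-\alpha_0}$. Inside this ball, \eqref{scaled} bounds the integrand by $C\|F\|_{(r)}$ times
$$\sup_{|y-x_0|\le(M+1)r}\bigg[|b_r(y)-b_r(x_0)|+\int(1\wedge|z|^2)\Big|\frac{n(y,rz)}{|z|^{d+\alpha(y)}}-\frac{n(x_0,rz)}{|z|^{d+\alpha(x_0)}}\Big|\,dz\bigg].$$
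For fixed $M$ this tends to zero as $r\to0$, uniformly in $x_0$, by \eqref{U} and dominated convergence. Now let $M\to\infty$.
\end{proof}

From now on $\phi\in C_c^\infty(B(0,1))$ is a fixed even probability density, and $u_r$ denotes the convolution of $u$ with $r^{-d}\phi(\cdot/r)$.

\begin{proposition}\label{ell2}
Assume \eqref{U}, and let $\beta\in(\beta_0,\alpha_0)$. For $u=Q_hf$, $g=A_hf$ and $R\in(0,1]$,
$$[u]_\beta\le C\big(R^{-\beta}\|u\|+R^{\alpha_0-\beta}\|g\|\big),$$
where $C$ depends also on $\beta$ and on the rate in \eqref{U}.
\end{proposition}

\begin{proof}
Constants may depend on $\beta$ in this proof. For $\lambda>0$ let $\psi(r)=r^\beta+\lambda r^{\beta_0}$, and put
$$\omega(r)=\sup_{x\in\R^d,\,|z|\le r}|u(x+z)+u(x-z)-2u(x)|,\qquad S=\sup_{r>0}\frac{\omega(r)}{\psi(r)}.$$
By Proposition \ref{ell1}, $S$ is finite. We have $a^{\beta_0}\psi(r)\le\psi(ar)\le a^\beta\psi(r)$ for $a\ge1$. Since $\phi$ and $\nabla^2\phi$ are even and $\int\nabla^2\phi=0$,
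\begin{equation}\label{moll}
\|u-u_r\|+r^2\|\nabla^2u_r\|\le C\omega(r)\le CS\psi(r).
\end{equation}
Let $\eps,\theta\in(0,1)$, let $K\ge2$ be a power of $2$, and let $r\le1/K$. We decompose
$$u=(u-u_{\eps r})+F+u_{Kr},\qquad F:=u_{\eps r}-u_{Kr}.$$

Choose $s_*=2^{i_*}r$ in $(1/2,1]$, and write $u_{Kr}=u_{s_*}+\sum(u_{s/2}-u_s)$, where $s$ runs over the numbers $2^ir$ in $(Kr,s_*]$. Using \eqref{basic} for each term at its own scale, we get
\begin{align*}
r^{\alpha(x)}|Lu_{Kr}(x)|&\le Cr^{\alpha_0}\|u\|+CS\sum_s(r/s)^{\alpha_0}\psi(s)\\
&\le Cr^{\alpha_0}\|u\|+CK^{\beta-\alpha_0}S\psi(r).
\end{align*}
Since $H_{\sigma_r}=1$, the same quantity bounds $|\Ee^xu_{Kr}(X_{\sigma_r})-u_{Kr}(x)|$. By \eqref{moll},
$$\|u-u_{\eps r}\|\le C\eps^{\beta_0}S\psi(r),\qquad\|F\|_{(r)}\le C(\eps^{-2}+K^2)S\psi(r).$$
Fix $x_0$ and put $\Phi=u_{Kr}+\bar P_1F$. Then \eqref{dynkin} at time $\sigma_r$ and Lemma \ref{freeze} give, for $|x-x_0|\le r$,
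$$|u(x)-\Phi(x)|\le C\delta S\psi(r)+Cr^{\alpha_0}(\|u\|+\|g\|),$$
where $\delta=\eps^{\beta_0}+K^{\beta-\alpha_0}+\kappa(r)(\eps^{-2}+K^2)$. On the other hand, by \eqref{smooth} and \eqref{moll},
$$\|\nabla^2\Phi\|\le2\|\nabla^2u_{Kr}\|+\|\nabla^2u_r\|+Cr^{-2}\|u_{\eps r}-u_r\|\le Cr^{-2}S\psi(r).$$
Taking second differences at the arbitrary point $x_0$, we obtain
$$\omega(\theta r)\le C(\theta^2+\delta)\theta^{-\beta}S\psi(\theta r)+Cr^{\alpha_0}(\|u\|+\|g\|),$$
with $C$ independent of $\theta$, $\eps$, $K$ and $\lambda$.

Choose first $\theta$, then $\eps$ and $K$, and finally $R_0\le1/K$, so that $C(\theta^2+\delta)\theta^{-\beta}\le1/2$ for $r\le R_0$. It suffices to treat $R\le R_0$. We use the last display for $r\le R$, and $\omega(\theta r)\le4\|u\|$ for $r>R$. This gives
$$S\le S/2+C(R^{-\beta}\|u\|+R^{\alpha_0-\beta}\|g\|).$$
Absorb $S/2$ and let $\lambda\to0$.
\end{proof}

\section{Proofs}\label{s3}

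The first subsection establishes regularity in time and deduces Theorem \ref{main}. The second constructs the examples of Theorem \ref{sharp}.

\subsection{Proof of Theorem \ref{main}}
For $j\ge1$ let $r_j=2^{-j}$, and write $g^j$ for the mollification $g_{r_j}$. For $g\in B_b(\R^d)$ define
\begin{align*}
\Gamma g(x)&=\int(g(x+z)-g(x))^2\,\nu(x,z)\,dz\in[0,\infty],\\
D_jg(x)&=r_j^{-d}\int_{\{|z|\le3r_j\}}(g(x+z)-g(x))^2\,dz,
\end{align*}
and, for $0<|z|\le1$,
$$Jg(x,z)=|g(x+z)-g(x)|+\sup_{j:\,r_j<|z|}\big(|g^j(x)-g(x)|+|g^j(x+z)-g(x)|\big).$$
Let $L^{(r)}$ be the operator $L$ without the jumps larger than $r$, that is,
$$L^{(r)}g(x)=Lg(x)-\int_{\{|z|>r\}}(g(x+z)-g(x))\,\nu(x,z)\,dz.$$

\begin{lemma}\label{energy}
For all $g\in B_b(\R^d)$, $x\in\R^d$ and $j\ge1$,
\begin{gather}
\sum_{k\ge1}r_k^{-\alpha(x)}D_kg(x)\le C\,\Gamma g(x),\label{e1}\\
|L^{(2r_j)}g^j(x)|\le Cr_j^{-\alpha(x)}\sqrt{D_jg(x)},\label{e2}\\
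\int_{\{|z|\le2r_j\}}(g^j(x+z)-g^j(x))^2\,\nu(x,z)\,dz\le Cr_j^{-\alpha(x)}D_jg(x),\label{e3}\\
\int_{\{|z|\le1\}}Jg(x,z)^2\,\nu(x,z)\,dz\le C\,\Gamma g(x).\label{e4}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{e1} follows from $\sum_{k:\,3r_k\ge|z|}r_k^{-d-\alpha(x)}\le C|z|^{-d-\alpha(x)}$. For $|z|\le2r_j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|g^j(x+z)-g(x)|+r_j|\nabla g^j(x+z)|+r_j^2|\nabla^2g^j(x+z)|\le C\sqrt{D_jg(x)}.
\end{equation}
With Taylor's formula and (A3), this proves \eqref{e2} and \eqref{e3}.

We turn to \eqref{e4}. The first term of $Jg$ contributes at most $\Gamma g(x)$. For the term $|g^j(x)-g(x)|$, bound the supremum of the squares by their sum. By \eqref{cs}, its contribution is at most $C\sum_jr_j^{-\alpha(x)}D_jg(x)$. For the last term, suppose that $r_k<|z|\le2r_k$, so that the supremum is over $j\ge k$. It is bounded by a constant times the Hardy--Littlewood maximal function, evaluated at $z$, of $(g(x+\cdot)-g(x))\I_{B(0,3r_k)}$. By the $L^2$ maximal inequality, this annulus contributes at most $Cr_k^{-\alpha(x)}D_kg(x)$. Sum over $k$ and use \eqref{e1}.
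\end{proof}

Fix a starting point and a deterministic interval $I=(s_0,s_1]$. A jump time $s$ has \emph{level} $\ell(s)=k$ if $r_k<|\Delta X_s|\le2r_k$. Thus larger jumps have lower levels, and we use levels only on paths with no jump larger than $1$ in $I$. A pair of jump times $p<q$ in $I$ is \emph{admissible} if every jump in $(p,q)$ has level at least $\ell(p)\vee\ell(q)$. We call $j=\ell(p)\vee\ell(q)$ the level of the pair. In that case the jumps at $p$ and $q$ are larger than $r_j$, and those in between are at most $2r_j$.

\begin{lemma}\label{path}
Let $w$ be bounded and continuous on $\bar I\times\R^d$, and suppose that $\partial_sw$ is bounded and continuous in $s$. Suppose that $W_s=w(s,X_s)$ is a martingale. There are non-negative random variables $O_j$, $j\ge1$, and $J_s$, indexed by the jump times in $I$, with the following properties.
\begin{itemize}
\item[(1)] The random variable
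$$\eta_w^2:=\sup_{s,s'\in\bar I}|W_s-W_{s'}|^2+\sum_jO_j^2+\sum_sJ_s^2$$
satisfies $\Ee\eta_w^2\le C\,\Ee(W_{s_1}-W_{s_0})^2$.
\item[(2)] Almost surely, for every admissible pair $(p,q)$ of level $j$ and every $s\in[p,q)$,
\begin{align}
\Big|w^j(s,X_s)-W_p-\int_p^s(\partial_sw)^j(a,X_a)\,da\Big|&\le e_w(p,q),\label{p1}\\
\Big|W_q-W_p-\int_p^q(\partial_sw)^j(a,X_a)\,da\Big|&\le e_w(p,q),\label{p2}
\end{align}
where $e_w(p,q):=2O_j+J_p+J_q\le4\eta_w$.
\end{itemize}
\end{lemma}

\begin{proof}
Mollification and the operators $\Gamma$, $D_j$, $J$ act on the space variable. Since $w$ is continuous, $\Delta W_s=w(s,X_s)-w(s,X_{s-})$. Hence
$$\mathcal E:=\Ee\int_I\Gamma w(s,X_s)\,ds=\Ee\sum_{s\in I}(\Delta W_s)^2\le\Ee(W_{s_1}-W_{s_0})^2.$$
Set $J_s=Jw(s,\cdot)(X_{s-},\Delta X_s)$ if $|\Delta X_s|\le1$, and $J_s=0$ otherwise. By \eqref{e4}, $\Ee\sum_sJ_s^2\le C\mathcal E$. The oscillation of $W$ is controlled by Doob's inequality.

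Fix $j$. By It\^o's formula,
\begin{equation}\label{ito}
w^j(s,X_s)=w^j(s_0,X_{s_0})+\int_{s_0}^s(\partial_sw)^j(a,X_a)\,da+Z_s+Z'_s.
\end{equation}
Here $Z'$ is the sum of the jumps of $w^j(\cdot,X_\cdot)$ at the times when $|\Delta X|>2r_j$, and
$$Z_s=M_s+\int_{s_0}^sL^{(2r_j)}w^j(a,X_a)\,da,$$
where $M$ is the compensated sum of the remaining jumps. Let $\tau_0=s_0$, and let $\tau_1,\tau_2,\dots$ be the successive times of jumps larger than $2r_j$, truncated at $s_1$. Define
$$O_j^2=\sum_{i\ge0}\,\sup_{\tau_i\le s\le\tau_{i+1}}|Z_s-Z_{\tau_i}|^2.$$
Put $\lambda_s=\int_{\{|z|>2r_j\}}\nu(X_s,z)\,dz$, which is comparable to $r_j^{-\alpha(X_s)}$, and $\gamma_s=\sqrt{D_jw(s,X_s)}$. We claim that
\begin{equation}\label{Oj}
\Ee O_j^2\le C\,\Ee\int_I\gamma_s^2\lambda_s\,ds.
\end{equation}

For the contribution of $M$, this follows from Doob's inequality on each $[\tau_i,\tau_{i+1}]$ and \eqref{e3}. For the other part of $Z$, consider the predictable process $B_s=\int_{\tau_i}^s\gamma_a\lambda_a\,da$, $s\in(\tau_i,\tau_{i+1}]$. By \eqref{e2}, this part contributes at most $C\Sigma$, where
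$$\Sigma:=\sum_{i\ge0}\Big(\int_{\tau_i}^{\tau_{i+1}}\gamma_s\lambda_s\,ds\Big)^2=2\int_IB_s\gamma_s\lambda_s\,ds$$
is a bounded random variable. Since $\lambda$ is the intensity of the jumps larger than $2r_j$,
$$\Ee\int_IB_s^2\lambda_s\,ds=\Ee\sum_{s\in I:\,|\Delta X_s|>2r_j}B_s^2\le\Ee\Sigma.$$
The Cauchy--Schwarz inequality now gives $\Ee\Sigma\le4\Ee\int_I\gamma_s^2\lambda_s\,ds$, and \eqref{Oj} follows. By \eqref{e1}, $\Ee\sum_jO_j^2\le C\mathcal E$. This proves (1).

If $(p,q)$ is admissible of level $j$, then $[p,q]$ lies in one of the intervals $[\tau_i,\tau_{i+1}]$, and $Z'$ is constant on $[p,q)$. Since the jumps at $p$ and $q$ are larger than $r_j$,
$$|w^j(p,X_p)-W_p|\le J_p,\qquad|w^j(q,X_{q-})-W_q|\le J_q.$$
Thus \eqref{ito} gives \eqref{p1} with the bound $2O_j+J_p$. Letting $s\uparrow q$ gives \eqref{p2}.
\end{proof}

We need one more elementary fact. Let $I'$ be a deterministic interval, $r\le1$ and $a\ge\alpha_0$. The compensator of the jumps larger than $r$ in $I'$, stopped at the first such jump, has mean at most one. Therefore
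\begin{equation}\label{nojump}
\Pp^x\big(\alpha(X_s)\ge a\text{ and }|\Delta X_s|\le r\text{ for all }s\in I'\big)\le Cr^a/|I'|.
\end{equation}
In particular, the jump times are almost surely dense.

The following estimate is the heart of the proof.

\begin{proposition}\label{key}
For all $T\in(0,1]$, $h>0$ and $f\in C_b(\R^d)$,
$$\|P_T(Q_h^2-Q_h)f\|\le C\big(h\sqrt{\Lambda(T)}/T\big)^{1/5}\|f\|.$$
\end{proposition}

\begin{proof}
Assume that $\|f\|\le1$, and fix a starting point $x$. For $s\in[0,T]$ let
$$u(s,\cdot)=P_{T-s}Q_h^2f,\qquad v(s,\cdot)=P_{T-s}(Q_h^2-Q_h)f.$$
By \eqref{dynkin},
$$\partial_su=-v/h,\qquad\partial_sv=-P_{T-s}(Q_h-I)^2f/h.$$
Thus $|u|\le1$, $|v|\le2$ and $|\partial_sv|\le4/h$. Both derivatives are continuous in $s$, because $t\mapsto P_tf(y)$ is continuous for every $y$. By Proposition \ref{ell1}, $u$ and $v$ are jointly continuous. So Lemma \ref{path} applies to the martingales $U_s=u(s,X_s)$ and $V_s=v(s,X_s)$. We have to bound $|V_0|$.

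Divide $[0,T]$ into $m$ intervals of length $\delta=T/m$. By orthogonality of martingale increments, one of them, $I=(s_0,s_1]$, satisfies
$$\Ee(U_{s_1}-U_{s_0})^2+\Ee(V_{s_1}-V_{s_0})^2\le5/m.$$
On this interval put $\eta=\eta_u+\eta_v$ and $\mu=|V_{s_0}|\le2$. Then
\begin{equation}\label{eta}
\Ee\eta\le Cm^{-1/2},\qquad|V_0|\le\Ee\mu.
\end{equation}
In steps (1)--(3) we fix a path with dense jump times and no jump larger than $1$ in $I$, and we suppose that
\begin{equation}\label{large}
\mu^2>320\,\eta.
\end{equation}
This implies $5\eta\le\mu/4$. Replacing $f$ by $-f$ does not change the error terms, so we may suppose that $V_{s_0}=\mu$ on this path.

\smallskip
(1) \emph{Short admissible pairs.} Let $(p,q)$ be admissible of level $j$, with $q-p\le\mu h/16$. By \eqref{p1} for $v$,
$$v^j(s,X_s)\ge V_p-\frac{4(s-p)}h-4\eta\ge\mu-5\eta-\frac\mu4\ge\frac\mu2,\qquad s\in[p,q).$$
Since $\partial_su=-v/h$, inequality \eqref{p2} for $u$ yields
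\begin{equation}\label{step}
\frac{\mu}{2h}(q-p)\le U_p-U_q+e_u(p,q).
\end{equation}
The right hand side is at most $5\eta$. By \eqref{large}, it follows that $q-p<\mu h/32$. So no admissible pair has length in $[\mu h/32,\mu h/16]$.

\smallskip
(2) \emph{Every admissible pair is short.} Suppose that an admissible pair $(p,q)$ has length greater than $\mu h/16$. Choose a jump time $p'$ of lowest level in $(p,q)$. Then $(p,p')$ and $(p',q)$ are both admissible. Keep the longer of the two, and repeat.

The lengths of the resulting nested intervals tend to zero. Otherwise their interiors would contain a common jump time, of level $k$ say. The splitting points would then be infinitely many distinct jump times of level at most $k$, which is impossible for a c\`adl\`ag path. Each step reduces the length by a factor of at most $2$, so one of the lengths lies in $[\mu h/32,\mu h/16]$. This contradicts step (1). Hence \eqref{step} holds for all admissible pairs.

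\smallskip
(3) \emph{The chain of record jumps.} Let $j_0$ be the lowest level in $I$. Let $j_1$ be the least integer such that the first and the last third of $I$ each contain a jump of level at most $j_1$. Put $N=j_1-j_0+1$. For $j_0\le j\le j_1$, let $p_j$ and $q_j$ be the first and the last jump time in $I$ of level at most $j$. Then
$$p_{j_1}\le p_{j_1-1}\le\dots\le p_{j_0}\le q_{j_0}\le\dots\le q_{j_1-1}\le q_{j_1},\qquad q_{j_1}-p_{j_1}\ge\delta/3.$$
Whenever their two entries differ, the pairs $(p_j,p_{j-1})$ and $(q_{j-1},q_j)$ are admissible of level $j$, and $(p_{j_0},q_{j_0})$ is admissible of level $j_0$. We add \eqref{step} over these pairs. The increments of $U$ telescope. Each of the $N$ levels, and each of the at most $2N$ jump times, occurs at most twice among the errors. By the Cauchy--Schwarz inequality,
$$\frac{\mu\delta}{6h}\le\eta+4\sqrt N\,\eta+2\sqrt{2N}\,\eta.$$
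Taking into account the paths on which \eqref{large} fails, we conclude that
\begin{equation}\label{pathwise}
\mu\le C\sqrt\eta+C\sqrt N\,\frac h\delta\,\eta
\end{equation}
almost surely on the event that $I$ contains no jump larger than $1$.

\smallskip
(4) \emph{The number of levels.} We condition on the past at time $s_0$, and set
$$\alpha_-=\big(\alpha(X_{s_0})-\rho(\sqrt T)\big)\vee\alpha_0,\qquad\alpha_+=\big(\alpha(X_{s_0})+\rho(\sqrt T)\big)\wedge\alpha_2,$$
$$R=T^{1/\alpha_+},\qquad r=(T/m^2)^{1/\alpha_-}.$$
Let $G$ be the event that
\begin{itemize}
\item $X$ stays in $B(X_{s_0},\sqrt T)$ during $I$;
\item $I$ contains no jump larger than $R$;
\item the first and the last third of $I$ each contain a jump larger than $r$.
\end{itemize}
By Lemma \ref{exit}(1), the first condition fails with probability at most $C\delta T^{-\alpha_2/2}\le C/m$. Inside the ball we have $\alpha_-\le\alpha\le\alpha_+$. Hence the probability that the first condition holds and the second fails is at most $C\delta R^{-\alpha_+}=C/m$. By \eqref{nojump}, the probability that the first holds and the third fails is at most $Cr^{\alpha_-}/\delta=C/m$. Thus $\Pp(G^c)\le C/m$. On $G$,
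$$N\le2+\log_2(R/r)\le C\big(\Lambda(T)+\log m\big)\le Cm\Lambda(T).$$

Put $\eps=h\sqrt{\Lambda(T)}/T$. From \eqref{eta} and \eqref{pathwise},
$$|V_0|\le2\Pp(G^c)+C(\Ee\eta)^{1/2}+C\sqrt{m\Lambda(T)}\,\frac{hm}T\,\Ee\eta\le C\big(m^{-1/4}+m\eps\big).$$
If $\eps\le1$, take $m=\lceil\eps^{-4/5}\rceil$. If $\eps>1$, the assertion is trivial.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $T=t/8$ and $h_*=T/\sqrt{\Lambda(T)}$. Since $\rho$ is non-decreasing and bounded by $2$, we have $1/h_*\le C\sqrt{\Lambda(t)}/t$.

For $f\in C_b(\R^d)$, $Q_hP_Tf\to P_Tf$ pointwise as $h\to0$. Integrating the first identity in \eqref{res} and using Proposition \ref{key}, we get
$$\|(Q_h-I)P_Tf\|\le C(h/h_*)^{1/5}\|f\|.$$
This is a bound on the total variation of a signed kernel, so it extends to $f\in B_b(\R^d)$. In other words,
\begin{equation}\label{boot}
\|A_hP_S\|\le Ch_*^{-1}(h/h_*)^{\gamma-1},\qquad0<h\le h_*,
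\end{equation}
holds with $(\gamma,S)=(1/5,T)$. By the second identity in \eqref{res},
$$\|A_hP_{2S}\|\le\|A_{h_*}\|+\int_h^{h_*}\|A_aP_S\|^2\,da,\qquad\|A_{h_*}\|\le2/h_*.$$
So if \eqref{boot} holds for $(\gamma,S)$ with $\gamma\ne1/2$, then it holds for $((2\gamma)\wedge1,2S)$. After three steps we obtain
\begin{equation}\label{Ah}
\|A_hP_t\|\le C\sqrt{\Lambda(t)}/t,\qquad0<h\le h_*.
\end{equation}
In particular, $Q_hP_tf\to P_tf$ uniformly as $h\to0$, for every $f\in B_b(\R^d)$.

By \eqref{dynkin}, $\|(P_s-I)Q_hP_tf\|\le s\|A_hP_tf\|$ for all $s>0$. Letting $h\to0$ proves (1). For (2) and (3), apply Propositions \ref{ell1} and \ref{ell2} with
$$u=Q_hP_tf,\qquad g=A_hP_tf,\qquad R=\big(t/\sqrt{\Lambda(t)}\big)^{1/\alpha_0}.$$
Then use \eqref{Ah} and let $h\to0$. The gradient bound follows from the interpolation inequality $\|\nabla u\|\le C\|u\|^{1-1/\beta}[u]_\beta^{1/\beta}$ for $1<\beta<\alpha_0$.
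\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
We prove the three assertions separately. For the first, we build a region that spans about $N$ scales and in which $\log|X|$ grows at constant speed, with fluctuations of order $\sqrt N$. A small ball at its centre delays the process by slightly more than these fluctuations.

\begin{proof}[Proof of Theorem $\ref{sharp}(1)$]
Let
$$a(\alpha)=\text{p.v.}\int\log|e_1+z|\,|z|^{-d-\alpha}\,dz.$$
Since $d\ge2$, the function $\log|\cdot|$ is subharmonic. The spherical means of $\log|e_1+\cdot|$ are therefore non-negative, and they are positive for large radii. So $a$ is a smooth positive function on $(0,2)$. Take $b=0$ and $n(x,z)=1/a(\alpha(x))$. By scaling, for $x\ne0$,
\begin{equation}\label{log}
L\log|\cdot|\,(x)=|x|^{-\alpha(x)},\qquad\Gamma\log|\cdot|\,(x)\le C|x|^{-\alpha(x)}.
\end{equation}

\smallskip
(1) \emph{The order function.} Let $\eps>0$ be a small constant and $K\ge1$ a large one. For small $r>0$ put
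$$N=\eps\,\Theta(r)\log(1/r),\qquad\delta=\frac{r^{\alpha_0}}{K\sqrt N},\qquad t=N\delta.$$
As $r\to0$, we have $N\to\infty$ and $t\to0$. Let $\mathcal A=\{2r<|x|<re^{2N}\}$. Take a smooth cut-off $0\le\chi\le1$ that equals $1$ on $\mathcal A$, is supported in $\{r\le|x|\le2re^{2N}\}$, and has $|\nabla\chi|\le2/r$. Define
$$\alpha(x)=\alpha_0+\chi(x)\Big(\frac{\log\delta}{\log|x|}-\alpha_0\Big).$$
Suppose that $4\eps\Theta(1)\le1$, and that $r$ is so small that $N\ge1\vee\log(K\sqrt N)$. Then $\chi$ is supported in $\{|x|\le2\sqrt r\}$, and for small $r$,
$$0\le\alpha-\alpha_0\le\frac{CN}{\log(1/r)}=C\eps\Theta(r),\qquad|\nabla\alpha|\le\frac{C\eps\Theta(r)}r,$$
with an absolute constant $C$. By concavity, $\Theta(r)(1\wedge(s/r))\le\Theta(s)$ for $s\in(0,1]$. So we can fix $\eps$ such that $\alpha\le\alpha_2$ and $\rho\le\Theta$.

To obtain a single operator, we place such blocks, for a sequence of values of $r$ tending to zero, at the points $3ke_1$, $k\ge1$, and let $\alpha=\alpha_0$ elsewhere. The estimates below use only the coefficients in one block, which we centre at the origin.

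\smallskip
(2) \emph{The motion in $\mathcal A$.} Let $\xi_s=\log(|X_s|/r)$, and let $\zeta$ be the exit time from $\mathcal A$. On $\mathcal A$ we have $|x|^{-\alpha(x)}=1/\delta$. The function $\log|\cdot|$ is smooth near $\overline{\mathcal A}$, and its jumps are square integrable by \eqref{log}. It\^o's formula therefore gives
$$\xi_{s\wedge\zeta}=\xi_0+(s\wedge\zeta)/\delta+M_s,$$
where $M$ is a martingale stopped at $\zeta$ with $\Ee M_s^2\le Cs/\delta$. Let $D\ge2$. Doob's inequality on the intervals $[0,2^iD\delta]$, $i\ge0$, and on $[0,t]$ shows that
$$\Pp\Big(|M_s|>\frac D2+\frac s{2\delta}\text{ for some }s\Big)\le\frac CD,\qquad\Pp\Big(\sup_{s\le t}|M_s|>D\sqrt N\Big)\le\frac C{D^2}.$$
Fix $D$ so that the sum of these bounds is at most $1/20$.

Suppose that $D\le\xi_0\le2\sqrt N$. Outside the two exceptional events, $D/2\le\xi_{s\wedge\zeta}\le N+(D+2)\sqrt N$ for $s\le t$. For large $N$ this forces $\zeta>t$. Hence, with probability at least $19/20$,
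\begin{equation}\label{ladder}
|\xi_s-s/\delta|\le(D+2)\sqrt N\qquad\text{for all }s\le t.
\end{equation}
Let $f$ be the indicator of the set $\{\log(|x|/r)\ge N-(D+2)\sqrt N\}$. By \eqref{ladder}, $P_tf(x)\ge19/20$ whenever $|x|=e^Dr$.

\smallskip
(3) \emph{The delay at the origin.} Start from $0$, and let $\tau$ be the exit time from $B(0,e^Dr)$. Since $\alpha=\alpha_0$ on $B(0,r)$, Lemma \ref{exit}(1) gives a constant $c_0$, independent of $K$, such that $\tau\ge c_0r^{\alpha_0}=c_0K\sqrt N\delta$ with probability at least $19/20$. Fix $K$ with $c_0K\ge2D+5$.

For large $N$, Lemma \ref{exit}(2) shows that $D\le\xi_\tau\le2\sqrt N$ with probability at least $19/20$. Apply \eqref{ladder} after time $\tau$. With probability at least $17/20$, either $\tau>t$ and $\xi_t<D$, or
$$\xi_t\le(t-\tau)/\delta+(D+2)\sqrt N\le N-(D+3)\sqrt N.$$
Thus $P_tf(0)\le3/20$. The second difference at $0$ with $|z|=e^Dr$ now gives
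$$[P_tf]_\beta\ge(e^Dr)^{-\beta}\ge c\,(\sqrt N/t)^{\beta/\alpha_0},$$
because $r^{\alpha_0}=Kt/\sqrt N$. For large $N$ we have $r\le\sqrt t$, so $N\ge\frac\eps2\Theta(\sqrt t)\log(1/t)$. This proves the first lower bound.

Finally, let $B=\sup_{h>0}h^{-1}\|P_{t+h}f-P_tf\|$. Then $\|A_hP_tf\|\le B$ for all $h$, and Proposition \ref{ell1} gives $[P_tf]_{\beta_0}\le C(1+B)^{\beta_0/\alpha_0}$. Hence the second lower bound follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{sharp}(2)$]
Write $\alpha=\alpha_0$. Choose a non-zero even function $\varphi\in C_c^\infty(\{1<|z|<2\})$ with $|\varphi|\le1$ and $\int\varphi(z)|z|^{-d-\alpha}dz=0$. Put $Y(z)=\sum_{j\in\mathbb Z}\varphi(2^jz)$. Let $\mathcal L_0$ and $\mathcal L_1$ be given by \eqref{L} with $b=0$, and with $n$ replaced by $1$ and by $Y(z)$ respectively. Since $Y(2z)=Y(z)$, the functions
$$u^{(k)}(x)=\sum_{j=1}^kj\,2^{-j\alpha}\varphi(2^jx)\quad\text{satisfy}\quad\mathcal L_iu^{(k)}(x)=\sum_{j=1}^kj\,(\mathcal L_i\varphi)(2^jx),\quad i=0,1.$$
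The functions $\mathcal L_i\varphi$ are smooth, Lipschitz continuous and $O(|x|^{-d-\alpha})$. Moreover, $\mathcal L_0\varphi(0)=0$ and $a:=\mathcal L_1\varphi(0)=\int\varphi^2|z|^{-d-\alpha}dz>0$. Therefore, with $m=k\wedge\log_2(1/|x|)$,
$$|\mathcal L_0u^{(k)}(x)|+\big|\mathcal L_1u^{(k)}(x)-am^2/2\big|\le Cm,\qquad|x|\le1/2.$$

Take a smooth cut-off $0\le\chi\le1$, equal to $1$ near $0$ and supported in a sufficiently small ball. For all large $k$, the function $\eps_k=-\chi\,\mathcal L_0u^{(k)}/\mathcal L_1u^{(k)}$ is smooth, and $|\eps_k|\le C/m\le1/2$ on its support. The $\eps_k$ converge uniformly away from $0$, so by this bound they converge uniformly on $\R^d$. Hence the operators $L=\mathcal L_0+\eps_k\mathcal L_1$, for which $n(x,z)=1+\eps_k(x)Y(z)$, satisfy {\bf(A)} and \eqref{U} uniformly in $k$.

By construction, $Lu^{(k)}=(1-\chi)\mathcal L_0u^{(k)}$. Since $|\nabla^l\mathcal L_0\varphi(x)|\le C|x|^{-d-\alpha-l}$ for $l\le2$, these functions are bounded in $C_b^2(\R^d)$ uniformly in $k$. So $u^{(k)}$, $Lu^{(k)}$ and $L^2u^{(k)}$ are uniformly bounded. Integration by parts gives
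$$u^{(k)}=P_1u^{(k)}-P_1Lu^{(k)}+\int_0^1s\,P_sL^2u^{(k)}\,ds.$$
If $[P_sf]_\alpha\le Cs^{-1}\|f\|$ held with $C$ independent of $k$, then $[u^{(k)}]_\alpha$ would be bounded. However, second differences at $0$ with $2^{-k}<|z|<2^{1-k}$ show that $[u^{(k)}]_\alpha\ge ck$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{sharp}(3)$]
We use two classical facts about an isotropic $\alpha$-stable process $Z$ in $\R^l$ started at $0$. Almost surely as $s\to0$, we have $|Z_s|/s^\gamma\to0$ if $\gamma<1/\alpha$ \cite{BG}, and $|Z_s|/s^\gamma\to\infty$ if $\gamma>1/\alpha$ and $l>\alpha$ \cite{Ta}.

Write $x=(x_1,x')$, fix $\gamma\in(1/\alpha_2,1/\alpha_0)$, and let
$$E_+=\{x_1>0,\ |x'|>2x_1^\gamma\},\qquad E_-=\{x_1>0,\ |x'|<x_1^\gamma\}.$$
Let $Y^+$ and $Y^-$ be the L\'evy processes started at $0$ with $b=e_1$, $n=1$ and orders $\alpha_2$ and $\alpha_0$ respectively. Since $\alpha_2<1\le d-1$, the two facts give a time $t>0$ such that, for each sign,
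$$\Pp\big(Y^\pm_s\in E_\pm\cap\{x_1>s/2\}\text{ for all }0<s\le2t\big)\ge3/4.$$

For $0<\delta<t$, the open sets $E_\pm^\delta=E_\pm\cap\{x_1>\delta/2\}$ are at positive distance from each other. Choose a Lipschitz function $\alpha$ with values in $[\alpha_0,\alpha_2]$ that equals $\alpha_2$ on $E_+^\delta$ and $\alpha_0$ on $E_-^\delta$. The corresponding process, started in $E_\pm^\delta$, moves as $Y^\pm$ until it leaves that set. With $f=\I_{E_+}$, it follows that
$$\Ee\,P_tf(Y^+_\delta)\ge3/4,\qquad\Ee\,P_tf(Y^-_\delta)\le1/4.$$
Since $Y^\pm_\delta\to0$ as $\delta\to0$, the functions $P_tf$ obtained in this way are not equicontinuous at the origin.
\end{proof}

\end{document}
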